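\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Rigidity for de Branges random functions]
{A short proof of rigidity for the real zeros of de Branges random functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antezana, Marzo and Olsen proved that a de Branges space is determined, up to
a zero-free entire factor, by the intensity $\rho$ of the real zeros of its
Gaussian random function. We give a short proof. If $r$ is the correlation of
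the random function, then $x\mapsto(x-y)r(x,y)$ solves the linear equation
$g''+3\pi^2\rho^2g=0$ with $g(y)=0$ and $g'(y)=1$, so $\rho$ determines $r$.
Their formula for $\rho$ in terms of the phase function follows from the same
equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For an entire function $f$, write $f^*(z)=\overline{f(\bar z)}$. Throughout,
$E$ is a Hermite-Biehler function without real zeros: it is entire,
$|E^*|<|E|$ in the upper half-plane $\C_+$, and $E\neq0$ on $\R$. Its de
Branges space $H(E)$ consists of the entire $f$ for which $f/E$ and $f^*/E$
lie in the Hardy space $H^2(\C_+)$, normed by $\|f\|=\|f/E\|_{L^2(\R)}$.
Write $E=A-\im B$, with $A$ and $B$ entire and real on $\R$. By
\cite[Theorem 19]{dB}, the reproducing kernel of $H(E)$ is
\begin{equation}\label{kernel}
K(z,w)=\frac{B(z)A(\bar w)-A(z)B(\bar w)}{\pi(z-\bar w)}.
\end{equation}

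Besides this formula, the only property of these spaces that we use is
\begin{equation}\label{positive}
K(z,z)>0,\qquad z\in\C.
\end{equation}
Off the real axis, this holds because
$K(z,z)=(|E(z)|^2-|E^*(z)|^2)/(4\pi\Im z)$. For real $x$, if
$K(x,x)=\|K(\cdot,x)\|^2$ vanished, then \eqref{kernel} and $E(x)\ne0$ would
make $A$ and $B$ linearly dependent over $\R$, forcing $|E|=|E^*|$.

A phase function of $E$ is a smooth real function $\phi$ with
$E=|E|\e^{-\im\phi}$ on $\R$. Letting $z=w=x$ in \eqref{kernel} gives
\begin{equation}\label{diagonal}
\pi K(x,x)=A(x)B'(x)-A'(x)B(x)=\phi'(x)|E(x)|^2,\qquad x\in\R.
\end{equation}

The following random functions were introduced by Antezana, Marzo and Olsen
\cite{AMO}.

\begin{defn}
A \emph{de Branges Gaussian analytic function} (GAF) of $H(E)$ is a series
\[
F(z)=\sum_n a_n\frac{K(z,\omega_n)}{\sqrt{K(\omega_n,\omega_n)}},
\]
where the normalized kernels at the points $\omega_n\in\R$ form an orthonormal
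basis of $H(E)$, and the $a_n$ are independent real standard Gaussians.
\end{defn}

Almost surely, the series converges locally uniformly in $\C$; see
\cite[Lemma 2.2.3]{HKPV}. On $\R$, it is a centered real Gaussian process, and
Parseval's identity gives $\E[F(x)F(y)]=K(x,y)$. Its law is therefore the same
for every choice of basis. The \emph{first intensity} $\rho=\rho_E$ of its real
zeros is the continuous function such that, for all intervals $I$,
\[
\E\big[\#\{x\in I:F(x)=0\}\big]=\int_I\rho(x)\,\dif x.
\]

For GAFs with complex coefficients, Sodin \cite{Sodin} showed that the mean
distribution of the zeros determines the kernel up to a zero-free factor, an
instance of Calabi's rigidity \cite{Calabi}. That argument relies on knowing
the intensity in an open subset of the plane. For real zeros, the analogous
statement fails in general (see Section \ref{sec:examples}). The main result of
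\cite{AMO} is that it holds for de Branges GAFs.

\subsection{Results}
We give new proofs of the following three theorems, all due to Antezana, Marzo
and Olsen. In the first,
$\Sch\phi=(\phi''/\phi')'-\frac12(\phi''/\phi')^2$ is the Schwarzian derivative.

\begin{thm}\label{thm:intensity}
If $\phi$ is a phase function of $E$, then
\[
\rho_E(x)=\frac1\pi\sqrt{\frac{\phi'(x)^2}{3}+\frac{\Sch\phi(x)}{6}},
\qquad x\in\R.
\]
\end{thm}

The other two are the probabilistic and the function theoretic forms of the
main result.

\begin{thm}\label{thm:law}
If the real zeros of two de Branges GAFs $F$ and $G$ have the same first
intensity, then $G$ has the law of $SF$ for some deterministic zero-free entire
function $S$. Consequently, the zero sets of $F$ and $G$ have the same law.
\end{thm}

\begin{thm}\label{thm:space}
Let $H(E_1)$ and $H(E_2)$ be de Branges spaces with kernels $K_1$ and $K_2$,
and suppose that $\rho_{E_1}=\rho_{E_2}$ on $\R$. Then there is a zero-free
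entire function $S$, positive on $\R$, such that
\begin{equation}\label{conclusion}
K_2(z,w)=S(z)K_1(z,w)\overline{S(w)},\qquad z,w\in\C,
\end{equation}
and multiplication by $S$ maps $H(E_1)$ isometrically onto $H(E_2)$.
\end{thm}

The only earlier proof that we know of is the original one.\footnote{Our
description follows the arXiv version of \cite{AMO}; we have not compared it
with the journal text.} It uses Theorem \ref{thm:intensity} to obtain a
nonlinear third order equation for $\phi_2\circ\phi_1^{-1}$. This is reduced to
a planar system, a first integral is found, and two integrals along the closed
orbits are evaluated. The outcome is that $\phi_2-\phi_1$ is constant on a
suitable sequence, and an isomorphism theorem of de Branges
\cite[Theorem 24]{dB} then supplies $S$.

Our proof of rigidity uses none of these steps, and does not involve the phase
function. It recovers the correlation
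\[
r(x,y)=\frac{K(x,y)}{\sqrt{K(x,x)K(y,y)}},\qquad x,y\in\R,
\]
directly from the intensity.

\begin{lem}\label{lem:ode}
For each $y\in\R$, the function $g(x)=(x-y)r(x,y)$ satisfies
\begin{equation}\label{ivp}
g''+3\pi^2\rho^2g=0\ \text{ on }\R,\qquad g(y)=0,\qquad g'(y)=1.
\end{equation}
\end{lem}

The mechanism behind the lemma is classical. A plane curve with
$\det(\gamma,\gamma')=1$ solves an equation $\gamma''+q\gamma=0$, and $2q$ is
the Schwarzian derivative of its slope; see Flanders \cite{Flanders} and
Bor\r{u}vka \cite[\S4]{Boruvka}. What we add is the observation that a
normalized de Branges kernel defines such a curve, and that Rice's formula
identifies $q$ as $3\pi^2\rho^2$. The final passage from kernels to spaces is
standard, and appears also in \cite{Sodin}.

\subsection{Structure of the paper}
Section \ref{sec:intensity} contains the proofs of Lemma \ref{lem:ode} and
Theorem \ref{thm:intensity}, and Section \ref{sec:examples} gives two examples.
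Theorems \ref{thm:law} and \ref{thm:space} are proved in Section
\ref{sec:proofs}, which can be read directly after Section \ref{sec:ode}.

\subsection{Notation}
For $v,w\in\R^2$, we put $[v,w]=v_1w_2-v_2w_1$. The partial derivatives of a
function of two variables are denoted by $\partial_1$ and $\partial_2$.

\section{The first intensity function}\label{sec:intensity}

\subsection{A linear equation from Rice's formula}\label{sec:ode}
We use Rice's formula in the following form (see \cite[Theorem 3.2]{AW}, and
also \cite{EK}). If a centered real Gaussian process has $C^1$ paths, variance
one and smooth covariance $r$, then its zeros have first intensity
\begin{equation}\label{rice}
\rho(y)=\frac1\pi\sqrt{\partial_1\partial_2r(y,y)}.
\end{equation}
By \eqref{positive}, this applies to $F(x)/\sqrt{K(x,x)}$, which has the same
real zeros as $F$.

\begin{proof}[Proof of Lemma \ref{lem:ode}]
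Since $r$ is symmetric and $r(y,y)=1$, we have $\partial_1r(y,y)=0$.
Differentiating this in $y$ and using \eqref{rice}, we get
$\partial_1^2r(y,y)=-\pi^2\rho(y)^2$.

In terms of the smooth plane curve
$\gamma(x)=(A(x),B(x))/\sqrt{\pi K(x,x)}$, formula \eqref{kernel} reads
\begin{equation}\label{det}
[\gamma(y),\gamma(x)]=(x-y)\,r(x,y).
\end{equation}
Differentiate once, twice and three times in $x$, and set $x=y$. As $y$ is
arbitrary, we obtain, on all of $\R$,
\[
[\gamma,\gamma']=1,\qquad [\gamma,\gamma'']=0,\qquad
[\gamma,\gamma''']=-3\pi^2\rho^2.
\]
By the first two identities, $\gamma$ never vanishes and $\gamma''=-q\gamma$
for a smooth function $q$. Then $\gamma'''=-q'\gamma-q\gamma'$, so
$[\gamma,\gamma''']=-q$, and the third identity gives
\begin{equation}\label{curve}
\gamma''+3\pi^2\rho^2\gamma=0.
\end{equation}
By \eqref{det}, $g$ is a linear combination of the coordinates of $\gamma$, so
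it solves the same equation. Finally, $g(y)=0$ and $g'(y)=r(y,y)=1$.
\end{proof}

\subsection{Computation of $\rho(x)$ from the equation}\label{sec:formula}

\begin{proof}[Proof of Theorem \ref{thm:intensity}]
By \eqref{diagonal}, the combination $u=\gamma_1-\im\gamma_2$ of the
coordinates of $\gamma$ equals $\e^{-\im\phi}/\sqrt{\phi'}$. Its logarithmic
derivative is $p=-\im\phi'-\phi''/(2\phi')$. Hence \eqref{curve} yields
\[
3\pi^2\rho^2=-\frac{u''}{u}=-p'-p^2
=(\phi')^2+\frac12\Big(\frac{\phi''}{\phi'}\Big)'
-\frac14\Big(\frac{\phi''}{\phi'}\Big)^2
=(\phi')^2+\frac{\Sch\phi}{2}.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Constant intensity}
Suppose that a de Branges GAF has constant intensity $\rho>0$, and put
$a=\sqrt3\,\pi\rho$. Solving \eqref{ivp}, we find
\[
r(x,y)=\frac{\sin a(x-y)}{a(x-y)}.
\]
This is the correlation for $E(z)=\e^{-\im az}$, that is, for the Paley-Wiener
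space. We thus recover the description of the stationary case noted in
\cite{AMO}. If $\rho\equiv0$, then $r\equiv1$, so the kernels $K(\cdot,y)$,
$y\in\R$, are all proportional and $H(E)$ has dimension one.

\subsection{A kernel outside the de Branges class}
For $b>0$ and independent real standard Gaussians $a_1,a_2$, the function
$a_1\cos bz+a_2\sin bz$ has correlation $\cos b(x-y)$. Its zeros form a random
translate of a lattice, of intensity $b/\pi$. When $b=a/\sqrt3$, this equals the
intensity in the previous example, although the correlations differ. So
analyticity alone does not give rigidity on the real line. The extra structure
that we have used is \eqref{det}.

\section{Proofs of Theorems \ref{thm:law} and \ref{thm:space}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:space}]
The linear initial value problem \eqref{ivp} has only one solution. By Lemma
\ref{lem:ode}, the two correlations are therefore equal, which means that
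\begin{equation}\label{real}
K_2(x,y)=s(x)K_1(x,y)s(y),\qquad x,y\in\R,
\end{equation}
where $s(x)=\sqrt{K_2(x,x)/K_1(x,x)}>0$.

To extend $s$ to $\C$, consider, for $y\in\R$, the meromorphic function
\begin{equation}\label{S}
S(z)=\frac{K_2(z,y)}{s(y)K_1(z,y)}.
\end{equation}
By \eqref{real}, it agrees with $s$ on $\R$ outside a discrete set, so it does
not depend on $y$. Now fix $z\in\C$. The entire function
$w\mapsto K_1(z,\bar w)K_2(z,\bar w)$ is nonzero at $w=\bar z$ by
\eqref{positive}, and hence also at some real point $y$. With this $y$,
formula \eqref{S} shows that $z$ is neither a zero nor a pole of $S$. Thus $S$
is entire and zero-free, and $S=s$ on $\R$ by continuity. Both sides of
\eqref{conclusion} are entire in $z$ and in $\bar w$, so \eqref{conclusion}
follows from \eqref{real}.

Finally, give the space $\{Sf:f\in H(E_1)\}$ the norm for which $f\mapsto Sf$
is an isometry. Its reproducing kernel is $S(z)K_1(z,w)\overline{S(w)}$, that
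is, $K_2(z,w)$. A reproducing kernel determines its Hilbert space, including
the norm \cite{Aronszajn}, so this space is $H(E_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Let $K_1$ and $K_2$ be the kernels of $F$ and $G$, and take $S$ from Theorem
\ref{thm:space}. On $\R$, both $SF$ and $G$ are centered real Gaussian
processes with covariance $K_2$, so they have the same law. The Taylor
coefficients at $0$ are limits of real difference quotients, so $SF$ and $G$
also have the same law as random entire functions. Lastly, $SF$ and $F$ have
the same zeros.
\end{proof}

\begin{rem}
The linear equation also explains the periodicity found in \cite{AMO}. The
equation studied there is $(\psi')^2+\frac12\Sch\psi=1$, for
$\psi=\phi_2\circ\phi_1^{-1}$. By the computation in Section \ref{sec:formula},
it says that $u=\e^{-\im\psi}/\sqrt{\psi'}$ solves $u''+u=0$. Hence
$u(t+\pi)=-u(t)$, and $\psi'=|u|^{-2}$ is $\pi$-periodic on its domain.
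\end{rem}

\begin{rem}
In projective terms, \eqref{curve} says that $6\pi^2\rho^2=\Sch(B/A)$. This can
also be derived from Theorem \ref{thm:intensity}, by applying the chain rule
for $\Sch$ to $B/A=\tan\phi$, and it leads to another route to Theorem
\ref{thm:space}. One invokes the theorem that functions with equal Schwarzian
derivatives differ by a M\"obius map, represents that map in
$\mathrm{SL}_2(\R)$, and lifts the relation from the quotients $B_j/A_j$ to the
pairs $(A_j,B_j)$ and then to the kernels. Working with $r$ removes the need
for Theorem \ref{thm:intensity} and for the M\"obius map, because the initial
data in \eqref{ivp} are the same for every space.
\end{rem}

\end{document}
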